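\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[ALE$_\beta$ via Laplace transform]{A short proof of the pole evolution characterization\\ of the Airy$_\beta$ line ensemble}
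\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\beta>0$, Huang and Zhang characterized the Airy$_\beta$ line ensemble by a stochastic differential equation for its Stieltjes transform. We give a short proof of their theorem. After a Laplace transform, the equation yields a hierarchy for the joint moments of the sums $\sum_i e^{kx_i(t)}$, along which the total of the parameters $k$ never increases. Iterating the hierarchy shows that the moments of two solutions are superexponentially close as the parameters tend to zero. The Phragm\'en--Lindel\"of principle then makes them equal. The proof needs no rigidity of the poles, no analysis of collisions, and no coupling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A limit law is often easiest to recognize from an equation that it satisfies. Stein's identity serves this purpose for the Gaussian distribution, and L\'evy's martingale characterization serves it for Brownian motion. At the edge of a random matrix spectrum, the roles of these two objects are taken by the Tracy--Widom$_\beta$ distribution and the Airy$_\beta$ line ensemble (ALE$_\beta$). Huang and Zhang \cite{HZ} found a martingale characterization of the latter, valid for all $\beta>0$.

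Their theorem is stated in terms of a random meromorphic function, whose equation remains nonsingular when poles meet. Their proof passes from this function to the individual poles, and much of its length goes into controlling them. The aim of this paper is a proof that works with the function throughout.

\subsection{Background}
We first recall the object to be characterized, and then the earlier work.

\subsubsection{Airy$_\beta$ line ensemble}
A \emph{line ensemble} is a sequence of random continuous functions $x_1\ge x_2\ge\cdots$ on $\bR$. Fix $\beta>0$, and consider the stationary Dyson Brownian motion (DBM)
\begin{equation}\label{e:DBM}
\rd\lambda_i=\sqrt{\frac2\beta}\,\rd B_i+\sum_{j\ne i}\frac{\rd t}{\lambda_i-\lambda_j}-\frac{\lambda_i}2\,\rd t,\qquad \lambda_1\ge\dots\ge\lambda_n .
\end{equation}
This equation is well posed for every $\beta>0$, with a drift that is integrable in time \cite{CL}. By definition, ALE$_\beta$ is the limit in law as $n\to\infty$ of
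\begin{equation}\label{e:scaling}
x^n_i(t)=n^{1/6}\lambda_i(n^{-1/3}t)-2n^{2/3},
\end{equation}
where each line converges uniformly on compact intervals. For $\beta=2$ it is the Airy line ensemble of \cite{PS,CH}. The limit was constructed for $\beta=1$ in \cite{Sod}, for $\beta\ge1$ in \cite{La}, and for all $\beta>0$ in \cite{GXZ,HZ}. At a fixed time it is the Airy$_\beta$ point process of \cite{RRV}.

\subsubsection{Uniqueness and universality}
The characterization was used in \cite{HZ} to find the edge limits of stationary DBM with general potentials, and of the Laguerre and Jacobi processes. Huang, Xu and Xu \cite{HXX} have since applied it to non-stationary DBM, corners processes and discrete Markov chains. To our knowledge, the proof in \cite{HZ} has so far been the only one. It has four stages:
\begin{itemize}
\item a local law close to the real axis, giving rigidity of the poles around the Airy zeros;
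\item H\"older continuity of each pole;
\item a local time analysis of collisions, which recovers a localized DBM;
\item a monotone coupling of two such systems.
\end{itemize}
There is also a static counterpart. Bourgade and Huang \cite{BH} proved that the loop equations characterize the Airy$_\beta$ point process when $\beta$ is rational, by solving a deformed Calogero--Moser--Sutherland system.

\subsection{Main characterization result}
Let $\bH$ be the open upper half-plane. A \emph{Nevanlinna function} is a holomorphic map $Y:\bH\to\bH\cup\bR$. It has a unique representation
\begin{equation}\label{e:rep}
Y(w)=\Re Y(\ri)+\alpha w+\int_\bR\frac{1+xw}{x-w}\,\frac{\rd\mu(x)}{1+x^2},\qquad \alpha+\int_\bR\frac{\rd\mu(x)}{1+x^2}=\Im Y(\ri),
\end{equation}
with $\alpha\ge0$ and $\mu$ a positive measure. This formula extends $Y$ to $\bC\setminus\supp\mu$. We call $Y$ \emph{particle-generated} if $\mu$ is a locally finite sum of unit point masses, with repetitions allowed. These points, counted with multiplicity, are the \emph{poles} of $Y$.

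The following definition and assumptions are those of \cite{HZ}.

\begin{definition}
Let $\fd,C_*>0$. A particle-generated $Y$ is \emph{$(\fd,C_*)$-Airy-like} if it has no pole in $(C_*,\infty)$ and
\begin{equation}\label{e:airylike}
|Y(w)-\sqrt w|\le\frac{C_*(\Im\sqrt w)^{1-\fd}}{\Im w}\qquad\text{whenever }\Im w\ge C_*\sqrt{(\Re w\vee0)+1}.
\end{equation}
\end{definition}

Let $\{Y_t\}_{t\in\bR}$ be random Nevanlinna functions with measures $\mu_t$, adapted to a filtration $\{\cF_t\}_{t\in\bR}$. We may take the filtration to be complete and right-continuous. Put $\nu=\frac{2-\beta}{2\beta}$.

\begin{assumption}\label{a:past}
Every $Y_t$ is particle-generated. There are a deterministic $\fd>0$, times $s_j\to-\infty$, and a tight family $\{C_{*,j}\}_{j\in\bN}$ such that $Y_{s_j}$ is $(\fd,C_{*,j})$-Airy-like.
\end{assumption}

\begin{assumption}\label{a:SDE}
The path $t\mapsto Y_t$ is continuous for locally uniform convergence on $\bH$. For $w\in\bC\setminus\bR$,
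\begin{equation}\label{e:SDE}
\rd Y_t(w)=\rd M_t(w)+\Big(\nu\,\partial_w^2Y_t(w)+\frac12\partial_w\big(Y_t(w)^2\big)-\frac12\Big)\rd t .
\end{equation}
The increments of $M_t(w)$ after any fixed time are continuous local martingales, and
\begin{equation}\label{e:bracket}
\frac{\rd}{\rd t}\langle M(w),M(w')\rangle_t=\frac2\beta\,\partial_w\partial_{w'}\frac{Y_t(w)-Y_t(w')}{w-w'}=\frac2\beta\int\frac{\rd\mu_t(x)}{(x-w)^2(x-w')^2}.
\end{equation}
\end{assumption}

The second equality in \eqref{e:bracket} follows from \eqref{e:rep}. For $w=w'$ the bracket density is $\frac1{3\beta}\partial_w^3Y_t(w)$.

\begin{thm}[{\cite[Theorem 1.15]{HZ}}]\label{t:main}
Let $\beta>0$. Under Assumptions \ref{a:past} and \ref{a:SDE}, the poles of $\{Y_t\}_{t\in\bR}$ form a line ensemble with the law of ALE$_\beta$.
\end{thm}

We make three comments on the proof given here.
\smallskip

\noindent\textit{(i) A weaker hypothesis.} We use \eqref{e:airylike} only through a bound that may lose any fixed power of $|w|/\Im w$; see Definition \ref{d:regular}. No estimate on short spatial scales enters the proof of uniqueness.
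\smallskip

\noindent\textit{(ii) Existence.} As in \cite{HZ}, the convergence of \eqref{e:scaling} is not assumed. It is proved along the way.
\smallskip

\noindent\textit{(iii) External inputs.} No result of \cite{HZ} is used. Uniqueness relies on classical complex analysis and stochastic calculus, including the order $\sqrt p$ of the Burkholder--Davis--Gundy constant. To identify the unique law with the limit of DBM, we use fixed-time estimates for the Gaussian $\beta$-ensemble from \cite{BMP}, which \cite{HZ} uses for the same purpose.

\subsection{Proof ideas}
We study the sums $L_t(k)=\int e^{kx}\,\rd\mu_t(x)$, and think of $k>0$ as a mass.

\subsubsection{Laplace transform}
Substituting \eqref{e:SDE} into itself four times shows that $Y_t-Y_s$ decays faster than $1/|w|$. Hence no pole arrives from $+\infty$, and $L_t(k)$ is finite (Section \ref{s:prop}). After centering, the equation for $L_t$ describes three operations on masses (Section \ref{s:evol}). The linearization around $\sqrt w$ makes a mass shrink, with $1/k$ growing as a stable subordinator. The nonlinearity splits a mass in two. The bracket merges two masses. None of these increases the total mass.

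\subsubsection{Moment bounds}
We measure the centered version of $L_t(k)$ in $L^p$ with $p$ proportional to $1/k$. Splitting a mass then corresponds exactly to H\"older's inequality. The estimates close in one quadratic inequality, which gives a bound uniform in time (Section \ref{s:mom}).

\subsubsection{Uniqueness via analyticity}
Let $D_m$ be the largest difference between the moments of two solutions, of order at most $m$ and total mass at most $\eps$. It\^o's formula gives $D_m\le C\eps D_{m+1}$ as long as $m\le c/\eps$. So $D_m$ decays faster than every exponential in $1/\eps$. On the other hand, each moment is holomorphic in $1/\eps$ on a half-plane, with polynomial growth. The differences must therefore vanish (Section \ref{s:unique}).

\subsubsection{Origins of the ingredients}
Moments of $L_t(k)$ are a classical way to describe edge limits \cite{Sos,Ok,Sod,GS}, and \cite{GXZ} computes them for ALE$_\beta$. We need no formula for them. Loop equations written as splitting and merging of lengths are familiar in physics \cite{IK,JR}. Proving uniqueness for a martingale problem through its moments is the idea behind the duality method \cite[Section 4.4]{EK}. Our subordinator is the Laplace transform of the characteristic flow of \cite[Section 3]{HZ}, and the analyticity step follows Watson's uniqueness argument for asymptotic series \cite{Wa}. Section \ref{s:DBM} follows the plan of \cite[Section 7]{HZ} in the Gaussian case.

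\subsection*{Notations}
Powers of $w$ use the principal branch, and a prime on a function means $\partial_w$. We write $\Delta(w)=Y(w)-\sqrt w$ and $\|\xi\|_p=(\bE|\xi|^p)^{1/p}$. A quantity defined from $Y$ carries a subscript $t$ when it is computed from $Y_t$. Constants $C$ may depend on $\beta$ and change between lines.

We use the Phragm\'en--Lindel\"of principle in the following form \cite[Section 5.61]{Ti}. Let $f$ be holomorphic in a sector of opening $\pi/a$, continuous on its closure, and $O(\exp|z|^{a'})$ for some $a'<a$. Then $|f|$ is bounded by its supremum on the boundary.

\section{Preliminaries and Laplace transform}\label{s:prelim}

This section collects facts that do not involve the dynamics.

\subsection{Estimates on Nevanlinna functions}

\begin{lem}\label{l:nev}
Let $Y$ be a Nevanlinna function, $|w|\le r$, and $0<d\le r\wedge\dist(w,\supp\mu)$. Then
\[
|Y(w)|+d|Y'(w)|+d^2|Y''(w)|+d^3\int\frac{\rd\mu(x)}{|x-w|^4}\le\frac{Cr}{d}\,|Y(\ri r)|.
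\]
\end{lem}
\begin{proof}
Replacing $Y$ by $Y(r\,\cdot)$, we may take $r=1$. On $\supp\mu$ we have $|1+xw|\le1+|x|\le3|x-w|/d$. So \eqref{e:rep} gives $|Y(w)|\le4|Y(\ri)|/d$ and $\alpha+\int|x-w|^{-2}\rd\mu\le9|Y(\ri)|/d^2$. The remaining bounds follow from $|x-w|\ge d$.
\end{proof}

The next lemma is standard.

\begin{lem}\label{l:top}
Suppose that Nevanlinna functions $Y^n$ converge to $Y$ locally uniformly on $\bH$. Then $\mu^n\to\mu$ vaguely. If the $Y^n$ are particle-generated, so is $Y$. If moreover their poles have a common upper bound and $Y$ has infinitely many poles, then the $i$-th largest pole converges for each $i$.
\end{lem}
\begin{proof}
The measures $\alpha^n\delta_\infty+(1+x^2)^{-1}\mu^n$ on the compact space $\bR\cup\{\infty\}$ have bounded mass. Uniqueness in \eqref{e:rep} identifies every weak limit point, and this gives vague convergence. Thus $\mu^n([a,b])\to\mu([a,b])$ whenever $a,b$ are not atoms of $\mu$. The other claims follow because these masses are integers.
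\end{proof}

\subsection{Regular functions}
For $w\in\bH$ put $\theta=\theta(w)=|w|/\Im w\ge1$. For a family $\{F_t\}$ of holomorphic functions on $\bH$, we write $F\prec|w|^a$ if there is $K\ge1$ such that
\begin{equation}\label{e:prec}
|F_t(w)|\le K|w|^a\theta^K\qquad\text{for all $t$ and all $|w|\ge K$.}
\end{equation}
Exponents add under multiplication. On the disc of radius $\frac12\Im w$ around $w$, both $|w|$ and $\theta$ change by bounded factors. Hence $F\prec|w|^a$ implies $F'\prec|w|^{a-1}$, by Cauchy's estimate.

\begin{lem}\label{l:as}
Let $F_t$ be random holomorphic functions on $\bH$, continuous in $t$ on a compact interval. Suppose that $\bE\sup_t|F_t(w)|\le K|w|^a\theta^K$ for $|w|\ge K$. Then almost surely $F\prec|w|^{a'}$ for every $a'>a$.
\end{lem}
\begin{proof}
The area integral $Z$ of $\sup_t|F_t(w)|\,|w|^{-a'-2}\theta^{-K}$ over $\{w\in\bH:|w|\ge K\}$ has finite mean. The mean value property on the disc above gives $|F_t(w)|\le CZ|w|^{a'}\theta^{K+2}$ for $|w|\ge2K$.
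\end{proof}

\begin{definition}\label{d:regular}
Fix $\delta\in(0,1/5]$. For $R\ge1$, a particle-generated $Y$ is \emph{$R$-regular} if it has no pole in $(R,\infty)$ and
\[
|\Delta(w)|\le R|w|^{-1/2-\delta}\theta^R\qquad\text{for }w\in\bH,\ |w|\ge R.
\]
A \emph{solution} is a particle-generated process that satisfies Assumption \ref{a:SDE} and, for some times $s_j\downarrow-\infty$,
\begin{equation}\label{e:past}
\lim_{R\to\infty}\ \inf_j\ \bP(Y_{s_j}\text{ is $R$-regular})=1.
\end{equation}
\end{definition}

Regularity is preserved when $R$ increases or $\delta$ decreases. In particular any two solutions share a value of $\delta$, and we let the constants $C_R$ below depend on it. By Lemma \ref{l:top}, the $R$-regular functions form a closed set.

\begin{lem}\label{l:airy}
A process satisfying Assumptions \ref{a:past} and \ref{a:SDE} is a solution, with $\delta=\frac\fd2\wedge\frac15$.
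\end{lem}
\begin{proof}
It suffices to show that a $(\fd,C_*)$-Airy-like function is $R$-regular with $R=R(\fd,C_*)$. We may assume $|w|\ge C_*\ge1$, and we let $C$ depend on $\fd,C_*$. Since $|w|^{1/2}/(2\theta)\le\Im\sqrt w\le|w|^{1/2}$, we have $|\Delta|\le C|w|^{-1/2-\fd/2}\theta^{1+\fd}$ in the domain of \eqref{e:airylike}. In particular $|Y(\ri r)|\le C\sqrt r$ for $r\ge C_*$. Outside that domain $|w|^{1/2}\le C\theta$, so Lemma \ref{l:nev} gives $|\Delta|\le C|w|^{1/2}\theta\le C|w|^{-1}\theta^4$.
\end{proof}

\subsection{Laplace transform}
Let $Y$ be $R$-regular. With $\rho_*=1/(2\sqrt\pi)$, define $L$, $\rho$ and $\phi$ by
\begin{equation}\label{e:phi}
L(k)=\int e^{kx}\,\rd\mu(x),\qquad \rho(k)=k^{3/2}L(k)=\rho_*+k\phi(k),\qquad \Re k>0.
\end{equation}
The function $\phi$ is our main observable.

Let $\Sigma$ be the closed sector $|\arg(w-2R)|\le3\pi/4$, and let $\cC$ be its boundary, oriented upwards. On $\Sigma$ we have $|w|\ge R$ and $\dist(w,(-\infty,R])\ge|w|/3$. So Lemma \ref{l:nev}, with $r=|w|$ and $d=r/3$, gives
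\begin{equation}\label{e:poly}
|Y(w)|\le C_R|w|^{1/2},\qquad |Y'(w)|+|Y''(w)|+\int\frac{\rd\mu(x)}{|x-w|^4}\le C_R,\qquad w\in\Sigma.
\end{equation}
For $F$ holomorphic near $\Sigma$ and of polynomial growth on $\cC$, set
\[
\widehat F(k)=-\frac1{2\pi\ri}\int_\cC e^{kw}F(w)\,\rd w,\qquad k>0.
\]
Polynomials have transform zero, and $\widehat{F'}=-k\widehat F$. By the residue theorem and Hankel's formula,
\begin{equation}\label{e:table}
\frac1{x-w}\mapsto e^{kx}\quad(x\le R),\qquad \sqrt w\mapsto\rho_*k^{-3/2},\qquad \frac1{\sqrt w}\mapsto-\frac1{\sqrt{\pi k}}.
\end{equation}
In particular \eqref{e:rep} gives $\widehat Y=L$, and so $\phi=\sqrt k\,\widehat\Delta$.

Suppose that $|F|\le|w|^{-a}$ on $\Sigma$ for some $a\in(0,1)$. Estimating the integral directly gives $|\widehat F(k)|\le C_ak^{a-1}e^{2Rk}$. Cauchy's formula gives $F(w)=-\int_0^\infty e^{-kw}\widehat F(k)\,\rd k$ for $\Re w>2R$. Thus for two functions with such power decay, the convolution theorem reads
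\begin{equation}\label{e:conv}
\widehat{F_1F_2}(k)=-\int_0^k\widehat F_1(u)\widehat F_2(k-u)\,\rd u .
\end{equation}

Next let $S_r$ be the subordinator with $\bE e^{-zS_r}=e^{-r\sqrt z}$, so that $S_r$ has the law of $r^2S_1$. Define
\[
Q_rg(k)=\bE\Big[g\Big(\frac1{k^{-1}+S_r}\Big)\Big],\qquad r\ge0,
\]
where the expectation is over $S_r$ only. This is a Markov semigroup, and \emph{$Q_rg(k)$ is an average of values of $g$ on $(0,k]$}. The measure $\int_0^\infty\bP(S_r\in\rd v)\,\rd r$ has Laplace transform $z^{-1/2}$, so it equals $\rd v/\sqrt{\pi v}$. The substitution $u=1/(k^{-1}+v)$ then gives
\begin{equation}\label{e:green}
\int_0^\infty Q_rg(k)\,\rd r=\sqrt k\int_0^k\frac{u^{-3/2}g(u)}{\sqrt{\pi(k-u)}}\,\rd u.
\end{equation}
We will use two special cases:
\begin{equation}\label{e:powers}
\int_0^\infty Q_r[u](k)\,\rd r=\sqrt{\pi k},\qquad \int_0^\infty Q_r[u^{3/2}](k)\,\rd r=\frac{2k}{\sqrt\pi}.
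\end{equation}

The following lemma decomposes the drift of \eqref{e:SDE}, and shows that its linear part generates $Q_r$.

\begin{lem}\label{l:laplace}
Let $Y$ be $R$-regular, and put
\begin{equation}\label{e:b}
b(k)=\nu k\rho(k)+\frac{k^{3/2}}2\int_0^1\frac{\phi(ak)\,\phi((1-a)k)}{\sqrt{a(1-a)}}\,\rd a,\qquad h(k)=k^{3/2}\,\widehat{\sqrt w\Delta}(k).
\end{equation}
\begin{enumerate}
\item For $0<k\le2$ we have $|\phi(k)|\le C_Rk^\delta$ and $|h(k)|\le C_Rk^{1/2+\delta}$. In particular $L(k)\to\infty$ as $k\to0$, so $Y$ has infinitely many poles.
\item The transform of $\nu Y''+\frac12(Y^2)'-\frac12$ is $k^{-1/2}(b(k)-h(k))$.
\item For $r\ge0$ we have $Q_r\phi=\int_r^\infty Q_{r'}h\,\rd r'$.
\end{enumerate}
\end{lem}
\begin{proof}
By regularity and \eqref{e:poly}, the function $w^{1/2+\delta}\Delta$ is bounded by $C_R$ on $\cC$ and grows polynomially in $\Sigma$. By Phragm\'en--Lindel\"of, $|\Delta|\le C_R|w|^{-1/2-\delta}$ on $\Sigma$. The bound on $\widehat F$ above, applied to $\Delta$ and $\sqrt w\Delta$, gives (1).

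For (2), write $\frac12(Y^2)'-\frac12=(\sqrt w\Delta)'+\frac12(\Delta^2)'$. Then use $\widehat{F'}=-k\widehat F$ and \eqref{e:conv}.

For (3), apply \eqref{e:conv} and \eqref{e:table} to $\Delta=w^{-1/2}\cdot\sqrt w\Delta$. By \eqref{e:green} the result is $\phi=\int_0^\infty Q_rh\,\rd r$, and this integral converges absolutely by (1). The semigroup property finishes the proof.
\end{proof}

\section{Pole evolution: propagation of regularity}\label{s:prop}

Here we show that a solution stays regular. The statement is qualitative: we need no control of $R$ in terms of the time interval.

\begin{prop}\label{p:prop}
Let $Y$ be a solution. Almost surely, for every compact interval $I$ there is $R$ such that $Y_t$ is $R$-regular for all $t\in I$. The poles of $Y$ form a line ensemble.
\end{prop}
\begin{proof}
The second claim follows from the first, by Lemmas \ref{l:laplace}(1) and \ref{l:top}. For the first, by \eqref{e:past} it suffices to take $I=[s,T]$ and to condition on $Y_s$ being $R_0$-regular. Below, $t$ ranges over $I$, and constants may depend on $I$.
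\smallskip

\noindent\textbf{Step 1: A crude bound.}
For large $r\in\{2^l:l\in\bN\}$ we have $|Y_s(\ri r)|\le2\sqrt r$. Let $\sigma_r$ be the first time after $s$ at which $|Y_t(\ri r)|=3\sqrt r$. Before $\sigma_r$, Lemma \ref{l:nev} bounds the drift of $Y_t(\ri r)$ and the density of $\langle M(\ri r),M(-\ri r)\rangle$ by a constant. Thus $\bE|Y_{T\wedge\sigma_r}(\ri r)-Y_s(\ri r)|\le C$, and $\bP(\sigma_r\le T)\le Cr^{-1/2}$. Summing over dyadic $r$, we see that $\sigma=T\wedge\inf_{r\ge r_0}\sigma_r$ equals $T$ with probability at least $1-Cr_0^{-1/2}$.

For $|w|\ge r_0$, apply Lemma \ref{l:nev} with a dyadic $r\in[|w|,2|w|]$ and $d=\Im w$. It gives $|Y_t(w)|\le C|w|^{1/2}\theta$ for $t\le\sigma$. With \eqref{e:bracket} and Doob's inequality, it also gives
\[
\bE\sup_t|M_{t\wedge\sigma}(w)-M_s(w)|^2\le C|w|^{-5/2}\theta^4.
\]
Now use Lemma \ref{l:as} and let $r_0\to\infty$. Almost surely,
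\[
Y_t\prec|w|^{1/2},\qquad M_t-M_s\prec|w|^{-6/5}.
\]
The rest of the proof is deterministic.
\smallskip

\noindent\textbf{Step 2: Iteration.}
We have $Y_t''\prec|w|^{-3/2}$ and
\[
Y_t-Y_s=M_t-M_s+\int_s^t\Big(\nu Y_u''+\frac12\big((Y_u+\sqrt w)\Delta_u\big)'\Big)\rd u.
\]
Therefore $\Delta_t\prec|w|^a$ implies $Y_t-Y_s\prec|w|^{(a-1/2)\vee(-6/5)}$. Recall that $\Delta_s\prec|w|^{-1/2-\delta}$. Starting from $a=1/2$, we obtain $\Delta_t\prec|w|^a$ for $a=0$, then $a=-1/2$, then $a=-1/2-\delta$. The last is the bound required for regularity. One more application gives
\begin{equation}\label{e:diff}
Y_t-Y_s\prec|w|^{-1-\delta}.
\end{equation}

\noindent\textbf{Step 3: The first pole.}
Let $K$ be an integer for which \eqref{e:diff} holds in the form \eqref{e:prec}. Put $q(x)=(x-1)(4-x)$ and take $r>K\vee R_0$. On the circle with diameter $[r,4r]$ we have $|q(w/r)|=3|\Im w|/r$. Since $Y_s$ has no pole in $[r,4r]$,
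\[
\int_{[r,4r]}q(x/r)^K\,\rd\mu_t(x)=-\frac1{2\pi\ri}\oint q(w/r)^K\big(Y_t(w)-Y_s(w)\big)\rd w=O(r^{-\delta}),
\]
uniformly in $t$. Any poles at $r$ or $4r$ are cancelled by $q$. Now $q\ge0$ on $[1,4]$ and $q\ge2$ on $[2,3]$. Hence for all large $r$, no $Y_t$ has a pole in $[2r,3r]$.
\end{proof}

\section{Evolution of the Laplace transform}\label{s:evol}

We now rewrite \eqref{e:SDE} in terms of $\phi$, and remove its linear part by variation of constants. Let $Y$ be a solution. For $t\in\bR$ and $0<k\le1$, define
\[
X^{t,k}_s=Q_{t-s}\phi_s(k)\quad(s\le t),\qquad X_s^{t,k}=\phi_t(k)\quad(s\ge t).
\]
Recall $b$ from \eqref{e:b}, and put
\begin{equation}\label{e:gamma}
\gamma(k,k')=\frac2\beta(kk')^{3/2}L(k+k')=\frac2\beta\Big(\frac{kk'}{k+k'}\Big)^{3/2}\rho(k+k').
\end{equation}

\begin{prop}\label{p:mild}
Each $X^{t,k}$ is a continuous semimartingale. For $s<t$ its drift is $Q_{t-s}b_s(k)\,\rd s$, and for $s<t\wedge t'$,
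\[
\rd\langle X^{t,k},X^{t',k'}\rangle_s=(Q_{t-s}\otimes Q_{t'-s})\gamma_s(k,k')\,\rd s.
\]
\end{prop}
\begin{proof}
Fix a starting time $s_0$, and let
\begin{equation}\label{e:tau}
\tau_R=\inf\{s\ge s_0:Y_s\text{ is not $R$-regular}\}.
\end{equation}
These stopping times tend to infinity by Proposition \ref{p:prop}. So we may work on a bounded time interval, on the event that $Y_{s_0}$ is $R$-regular, and up to time $\tau_R$.

By \eqref{e:SDE} and \eqref{e:poly}, the martingales $M_s(w)-M_{s_0}(w)$ and their brackets then have deterministic polynomial bounds on $\cC$. We can therefore integrate them over $\cC$ by the ordinary Fubini theorem, and do the same for their products minus their brackets. By Lemma \ref{l:laplace}(2), \eqref{e:bracket} and \eqref{e:table}, we get
\begin{equation}\label{e:dphi}
\rd\phi_s(k)=\rd N_s(k)+(b_s(k)-h_s(k))\,\rd s,\qquad \rd\langle N(k),N(k')\rangle_s=\gamma_s(k,k')\,\rd s,
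\end{equation}
where the $N(k)$ are real martingales. For masses in $(0,1]$, the functions $\phi,h,b,\gamma$ and $N$ are jointly continuous in time and mass. They have deterministic bounds by Lemma \ref{l:laplace}(1).

For $s\le s'\le t\wedge\tau_R$, equation \eqref{e:dphi} and Lemma \ref{l:laplace}(3) give
\[
X^{t,k}_{s'}-X^{t,k}_s=Q_{t-s}(N_{s'}-N_s)(k)+\int_s^{s'}\big(Q_{t-s}b_r-Q_{t-s}h_r+Q_{t-r}h_{s'}\big)(k)\,\rd r .
\]
Sum this over a deterministic partition containing $t$ and $t'$, stopped at $\tau_R$. The first terms add up to a martingale. On a cell $[s,s']$, its bracket with the corresponding martingale for $(t',k')$ has density $(Q_{t-s}\otimes Q_{t'-s})\gamma_r(k,k')$.

As the mesh tends to zero, the two terms containing $h$ cancel. The sums of the integrals, and the brackets, converge boundedly to the asserted drift and bracket. Hence the martingales converge boundedly too, and the claim passes to the limit.
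\end{proof}

\section{Uniform moment bounds in time}\label{s:mom}

The assumptions provide no moments. In this section we obtain them, after discarding an event of small probability in $\cF_{-\infty}=\bigcap_t\cF_t$.

\begin{prop}\label{p:mom}
There is $\kappa\in(0,1]$, depending only on $\beta$, with the following property. For every solution and every $\eta\in(0,1)$, there are $A\ge1$ and $\cE\in\cF_{-\infty}$ with $\bP(\cE)\ge1-\eta$ such that, under $\bP(\,\cdot\,|\,\cE)$,
\begin{equation}\label{e:mom}
\|\phi_t(k)\|_{2\kappa/k}\le A\qquad\text{for all }t\in\bR,\ 0<k\le\kappa.
\end{equation}
\end{prop}

The proposition rests on one estimate. Given $\kappa\in(0,1]$, a time $s_0$, a stopping time $\tau\in[s_0,\infty]$ and $\lambda\ge0$, put
\[
H(\lambda)=\sup_{s\ge s_0}\ \sup_{0<k\le\kappa}e^{-\lambda k}\big\|\phi_s(k)\mathbf 1_{s\le\tau}\big\|_{2\kappa/k}.
\]

\begin{lem}\label{l:step}
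There is $C_0=C_0(\beta)$ such that, if $H=H(\lambda)<\infty$, then for $t\ge s_0$ and $0<k\le\kappa$,
\[
\Big\|\sup_{s\ge s_0}\big|X^{t,k}_{s\wedge\tau}-X^{t,k}_{s_0}\big|\Big\|_{2\kappa/k}\le C_0e^{\lambda k}\big(\kappa^{-1/4}(1+\kappa H)+\kappa H^2\big).
\]
The same holds with all norms taken conditionally on an event in $\cF_{s_0}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:mom}]
Choose $\kappa$ so small that $1+C_0(2\kappa^{-1/4}+1)<\kappa^{-1/2}$.

Fix $s_0$ and $R$. Condition on any event in $\cF_{s_0}$ of positive probability on which $Y_{s_0}$ is $R$-regular. Take $\tau=\tau_{R'}$ from \eqref{e:tau}, with $R'\ge R$. By Lemma \ref{l:laplace}(1), we have $|X^{t,k}_{s_0}|\le C_Rk^\delta\le e^{\lambda_0k}$, where $\lambda_0=C_R^{1/\delta}$. Lemma \ref{l:laplace}(1) also gives $H(\lambda)\le C_{R'}\sup_{k\le\kappa}k^\delta e^{-\lambda k}$. So $H$ is finite and tends to $0$ as $\lambda\to\infty$. It is continuous, because $H(\lambda')\le e^{|\lambda-\lambda'|}H(\lambda)$.

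On $\{t\le\tau\}$ we have $\phi_t(k)=X^{t,k}_{t\wedge\tau}$. Hence Lemma \ref{l:step} gives
\[
H(\lambda)\le1+C_0\big(\kappa^{-1/4}(1+\kappa H(\lambda))+\kappa H(\lambda)^2\big),\qquad\lambda\ge\lambda_0.
\]
By the choice of $\kappa$, the function $H$ never takes the value $\kappa^{-1/2}$ on $[\lambda_0,\infty)$. It follows that $H(\lambda_0)<\kappa^{-1/2}$. Let $R'\to\infty$, and put $A=\kappa^{-1/2}e^{\lambda_0}$ and $p=2\kappa/k$. Since the conditioning event was arbitrary, for $t\ge s_0$ we have
\begin{equation}\label{e:cond}
\bE\big[|\phi_t(k)|^p\,\big|\,\cF_{s_0}\big]\le A^p\qquad\text{on }\{Y_{s_0}\text{ is $R$-regular}\}.
\end{equation}

Let $\cE\in\cF_{-\infty}$ be the event that $Y_{s_j}$ is $R$-regular for infinitely many $j$. By \eqref{e:past}, $\bP(\cE)\ge1-\eta$ when $R$ is large. Take $s_0=s_j$ in \eqref{e:cond}, and apply backward martingale convergence to $|\phi_t(k)|^p\wedge l$. Letting $l\to\infty$ gives $\bE[|\phi_t(k)|^p\,|\,\cF_{-\infty}]\le A^p$ on $\cE$, which implies \eqref{e:mom}.
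\end{proof}

\begin{proof}[Proof of Lemma \ref{l:step}]
Conditioning on an event in $\cF_{s_0}$ does not affect Proposition \ref{p:mild} after time $s_0$, so one argument covers both claims. Put $p=2\kappa/k\ge2$ and $G=e^{\lambda k}(1+\kappa H)$. We omit the factor $\mathbf 1_{s\le\tau}$ inside norms.

Let $u,u'\le k$. Then $\|\rho_s(u)\|_p\le G$. For $a\in(0,1)$, H\"older's inequality gives
\[
\|\phi_s(au)\phi_s((1-a)u)\|_p\le\|\phi_s(au)\|_{\frac{2\kappa}{au}}\,\|\phi_s((1-a)u)\|_{\frac{2\kappa}{(1-a)u}}\le e^{\lambda k}H^2.
\]
Hence
\begin{equation}\label{e:bbound}
\|b_s(u)\|_p\le C\big(uG+u^{3/2}e^{\lambda k}H^2\big).
\end{equation}

Next put $v=u+u'\le2k$. If $v\le\kappa$, then $p/2\le2\kappa/v$, and so $\|\rho_s(v)\|_{p/2}\le G^2$. If $v>\kappa$, we use $L_s(v)\le L_s(v/2)^2$, which holds because $\mu_s$ is a sum of unit masses. It gives $\rho_s(v)\le8\kappa^{-3/2}\rho_s(v/2)^2$. In both cases $\|\rho_s(v)\|_{p/2}\le8\kappa^{-3/2}G^2$, and therefore
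\begin{equation}\label{e:gbound}
\|\gamma_s(u,u')\|_{p/2}\le Cu^{3/2}\kappa^{-3/2}G^2.
\end{equation}

Now integrate \eqref{e:bbound} and \eqref{e:gbound} in time, using Proposition \ref{p:mild}, Minkowski's inequality and \eqref{e:powers}. Between $s_0$ and $\tau$, the total variation of the drift of $X^{t,k}$ has $L^p$ norm at most $C(\sqrt k\,G+ke^{\lambda k}H^2)$. The bracket has $L^{p/2}$ norm at most $Ck\kappa^{-3/2}G^2$.

A continuous local martingale $Z$ started at $0$ satisfies $\|\sup|Z|\|_p\le4\sqrt p\,\|\langle Z\rangle_\infty\|_{p/2}^{1/2}$ for $p\ge2$, by \cite[Appendix]{CK} and Doob's inequality. As $pk=2\kappa$, the martingale part contributes at most $C\kappa^{-1/4}G$. Adding the two contributions proves the lemma.
\end{proof}

\section{Moment hierarchy and uniqueness}\label{s:unique}

\begin{prop}\label{p:unique}
The line ensembles of any two solutions $Y$ and $\widetilde Y$ have the same law.
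\end{prop}

A solution conditioned on an event in $\cF_{-\infty}$ of positive probability is again a solution. The conditioning in Proposition \ref{p:mom} changes the law by at most $\eta$ in total variation, and $\eta$ is arbitrary. So in this section we may assume that $Y$ and $\widetilde Y$ both satisfy \eqref{e:mom}, with a common $A$. H\"older's inequality then gives
\begin{equation}\label{e:holder}
\Big\|\prod_{i=1}^m\phi_{t_i}(k_i)\Big\|_2\le A^m\qquad\text{whenever }k_1+\dots+k_m\le\kappa,
\end{equation}
and likewise for $\widetilde\phi$. For $m\ge1$ and $0<\eps\le\kappa$, define
\[
D_m(\eps)=\sup\Big|\bE\prod_{i=1}^l\phi_{t_i}(k_i)-\bE\prod_{i=1}^l\widetilde\phi_{t_i}(k_i)\Big|\le2A^m.
\]
The supremum is over $l\le m$, all times $t_i\in\bR$, and all masses $k_i>0$ with $\sum_ik_i\le\eps$.

\begin{lem}\label{l:hier}
There are $c_1,C_1>0$, depending only on $\beta$, such that $D_m(\eps)\le C_1\eps\,D_{m+1}(\eps)$ whenever $m\eps\le c_1$.
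\end{lem}

We first deduce uniqueness from this lemma.

\begin{proof}[Proof of Proposition \ref{p:unique}]
\textbf{Step 1: The moments agree.}
Fix $m$. For small $\eps$, iterate Lemma \ref{l:hier} up to order $m_*=\lfloor c_1/\eps\rfloor$. This gives $D_m(\eps)\le2A^{m_*}(C_1\eps)^{m_*-m}$, so
\begin{equation}\label{e:super}
\lim_{\eps\to0}e^{a/\eps}D_m(\eps)=0\qquad\text{for every }a>0.
\end{equation}

Fix times $t_i$ and masses $k_i$ with $\sum_ik_i\le\kappa$, and set
\[
f(z)=z^{-3m}\Big(\bE\prod_{i=1}^m\phi_{t_i}(k_i/z)-\bE\prod_{i=1}^m\widetilde\phi_{t_i}(k_i/z)\Big),\qquad\Re z\ge1.
\]
The number $u=\Re(k_i/z)$ lies in $[k_i|z|^{-2},k_i]$. By \eqref{e:phi} and \eqref{e:mom},
\[
|\phi_{t_i}(k_i/z)|\le L_{t_i}(u)+|z|/k_i,\qquad \|L_{t_i}(u)\|_{2\kappa/k_i}\le(1+A)u^{-3/2}\le(1+A)k_i^{-3/2}|z|^3.
\]
So $f$ is bounded, by H\"older's inequality. Since $L_t$ is convex, these bounds also dominate the integrands locally uniformly in $z$. Hence $f$ is continuous on $\Re z\ge1$ and holomorphic inside.

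For real $z$ we have $|f(z)|\le D_m(\kappa/z)$. By \eqref{e:super}, the function $e^{a(z-1)}f(z)$ is bounded on $[1,\infty)$ for each $a>0$. It is also bounded on the line $\Re z=1$. By Phragm\'en--Lindel\"of in the two quadrants, it is bounded on the half-plane. Applying the principle once more, now in the half-plane, gives
\[
|f(z)|\le e^{-a(\Re z-1)}\sup|f|.
\]
Letting $a\to\infty$ shows that $f$ vanishes for $\Re z>1$. By continuity $f(1)=0$.
\smallskip

\noindent\textbf{Step 2: The moments determine the law.}
By Step 1 and \eqref{e:phi}, the moments $\bE\prod_iL_{t_i}(k_i)$ are the same for both solutions when $\sum_ik_i\le\kappa$. They are the values of the Laplace transform of the positive measure $\bE[\mu_{t_1}\otimes\dots\otimes\mu_{t_m}]$ on a set with nonempty interior. So these measures agree as well. In particular the counts $\xi_i=\mu_{t_i}([a_i,\infty))$, $a_i\in\bR$, have the same joint moments for both solutions.

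We have $\xi_i\le e^{-a_ik}L_{t_i}(k)$. Taking $k=\kappa/l$ gives $\|\xi_i\|_l\le Cl^{3/2}$ for all $l\in\bN$, with $C$ independent of $l$. Multiply the $\sqrt{\xi_i}$ by independent uniform signs. The resulting variables have $L^{2l}$ norms $O(l^{3/4})$, and hence all exponential moments. Their joint law is thus determined by their joint moments, each of which is zero or a joint moment of the $\xi_i$. It follows that $(\xi_1,\dots,\xi_m)$ has the same law for both solutions.

Finally, the $l$-th pole at time $t$ is at least $a$ exactly when $\mu_t([a,\infty))\ge l$. The two line ensembles therefore have the same finite-dimensional distributions. As the lines are continuous, they have the same law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hier}]
Take $1\le l\le m$, times $t_1,\dots,t_l$, and masses with $\sum_ik_i\le\eps$. Write $X^i=X^{t_i,k_i}$. We claim that
\begin{equation}\label{e:hier}
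\begin{split}
\bE\prod_i\phi_{t_i}(k_i)={}&\sum_i\int_{-\infty}^{t_i}\bE\Big[Q_{t_i-s}b_s(k_i)\prod_{r\ne i}X^r_s\Big]\rd s\\
&+\sum_{i<i'}\int_{-\infty}^{t_i\wedge t_{i'}}\bE\Big[(Q_{t_i-s}\otimes Q_{t_{i'}-s})\gamma_s(k_i,k_{i'})\prod_{r\ne i,i'}X^r_s\Big]\rd s.
\end{split}
\end{equation}

We first examine the right side. Each $X^r_s$ is a deterministic average of $\phi_{s\wedge t_r}$ over masses at most $k_r$. Likewise $b_s(u)$ and $\gamma_s(u,u')$ are averaged over $u\le k_i$ and $u'\le k_{i'}$. Substitute $\rho(v)=\rho_*+v\phi(v)$ in \eqref{e:b} and \eqref{e:gamma}. Then:
\begin{itemize}
\item $b_s(u)$ is a combination of $1$ and $\phi_s(u)$ with coefficients $O(u)$, plus $\frac\pi2u^{3/2}$ times an average of the products $\phi_s(au)\phi_s((1-a)u)$;
\item $\gamma_s(u,u')$ is a combination of $1$ and $\phi_s(u+u')$ with coefficients $O(u^{3/2})$.
\end{itemize}
So every moment that appears has total mass at most $\eps$. Its order is at most $m$, except in the product term, where it is at most $m+1$. By \eqref{e:holder} and \eqref{e:powers}, the right side of \eqref{e:hier} stays finite when absolute values are put inside the expectations.

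To prove \eqref{e:hier}, apply It\^o's formula and Proposition \ref{p:mild} to $\Pi_s=\prod_iX^i_s$, between the times $s_j$ and $\max_it_i$. By \eqref{e:mom} we have $\|X^i_s\|_{2\kappa/k_i}\le A$. Lemma \ref{l:step}, with $\tau=\infty$ and $\lambda=0$, and H\"older's inequality then show that $\sup_{s\ge s_j}|\Pi_s|\in L^2$. The drift of $\Pi$ has integrable total variation, as we just saw. Hence the local martingale part of $\Pi$ is a true martingale.

It remains to remove the boundary term. If $Y_{s_j}$ is $R$-regular, Lemma \ref{l:laplace}(1) gives $|X^i_{s_j}|\le C_R\,Q_{t_i-s_j}[u^\delta](k_i)$. This tends to $0$ as $j\to\infty$, because $S_r\to\infty$. By \eqref{e:past}, $\Pi_{s_j}\to0$ in probability. Since $\|\Pi_{s_j}\|_2\le A^l$, we get $\bE\Pi_{s_j}\to0$, and \eqref{e:hier} follows.

Now subtract the identities \eqref{e:hier} for $Y$ and $\widetilde Y$. The description above and \eqref{e:powers} bound the difference by
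\[
C\sum_i\big(\sqrt{k_i}\,D_m(\eps)+k_iD_{m+1}(\eps)\big)+C\sum_{i<i'}k_iD_m(\eps).
\]
Taking the supremum, we obtain
\[
D_m(\eps)\le C\big(\sqrt{m\eps}+m\eps\big)D_m(\eps)+C\eps D_{m+1}(\eps),
\]
where $C$ depends only on $\beta$. When $m\eps$ is small enough, the first term is absorbed into the left side.
\end{proof}

\section{Convergence to the Airy$_\beta$ line ensemble}\label{s:DBM}

The last task is to identify the common law of all solutions.

\begin{prop}\label{p:DBM}
Every sequence of integers $n\to\infty$ has a subsequence along which the lines \eqref{e:scaling} converge jointly in law, uniformly on compact intervals, to the poles of a solution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:unique} and \ref{p:DBM}, the whole sequence \eqref{e:scaling} converges, and its limit ALE$_\beta$ has the law of the poles of every solution. By Lemma \ref{l:airy}, the process in the theorem is a solution. Its poles form a line ensemble by Proposition \ref{p:prop}.
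\end{proof}

At a fixed time, the points $y_i=\lambda_i/\sqrt n$ have density proportional to $\prod_{i<j}|y_i-y_j|^\beta e^{-\beta n\sum_iy_i^2/4}$. We need the following estimates for this ensemble.

\begin{thm}[{\cite[Theorem 1.1, Proposition 2.5 and Corollary 1.6]{BMP}}]\label{t:BMP}
There is $\eta>0$ such that, for all $p\ge1$, $n\ge1$, and $z\in\bH$ with $|z-2|\le\eta$,
\[
\bigg\|\frac1n\sum_{i=1}^n\frac1{y_i-z}-\frac{-z+\sqrt{z-2}\sqrt{z+2}}2\bigg\|_p\le\frac{C_p}{n\Im z}.
\]
Moreover, $\bP(y_1>2+xn^{-2/3})\le Ce^{-x^{3/4}/C}$ for $0\le x\le n^{2/3}$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{p:DBM}]
Put $Y^n_t(w)=n^{1/3}+\sum_i(x^n_i(t)-w)^{-1}$. This is a stationary particle-generated process. By Theorem \ref{t:BMP}, the variables $x_1^n(0)\vee0$ are tight. Taking $z=2+n^{-2/3}w$ there, we also get
\begin{equation}\label{e:onetime}
\limsup_{n\to\infty}\|Y^n_0(w)-\sqrt w\|_p\le\frac{C_p}{\Im w},\qquad w\in\bH,\ p\ge1.
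\end{equation}

\noindent\textbf{Step 1: Tightness and the equation.}
After the scaling \eqref{e:scaling}, equation \eqref{e:DBM} keeps its noise and interaction terms. The confining drift becomes $-n^{1/3}-\frac12n^{-1/3}x_i^n$. For $g=\sum_i(x_i-w)^{-1}$, symmetrization gives
\[
-\sum_{i\ne j}\frac1{(x_i-w)^2(x_i-x_j)}=\sum_{i\ne j}\frac1{(x_i-w)^2(x_j-w)}=gg'-\frac12g''.
\]
By It\^o's formula, $Y^n$ therefore satisfies \eqref{e:SDE} and \eqref{e:bracket}, with the extra drift $\frac12n^{-1/3}(wY^n_t)'$.

On compact subsets of $\bC\setminus\bR$, Lemma \ref{l:nev} bounds $Y^n_t$, its drift and its bracket density by $C(1+|Y^n_t(\ri)|^2)$. By \eqref{e:onetime} and stationarity, each moment of this quantity is bounded uniformly in $t$ and in large $n$. The Burkholder--Davis--Gundy inequality and Cauchy's formula now give, for compact $\mathcal K\subset\bH$,
\[
\bE\sup_{w\in\mathcal K}|Y^n_t(w)-Y^n_s(w)|^4\le C_{\mathcal K}|t-s|^2,\qquad|t-s|\le1.
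\]
By Kolmogorov's criterion and Montel's theorem, $Y^n$ is tight for locally uniform convergence on $\bR\times\bH$.

Pass to a subsequence and use Skorokhod's representation, so that $Y^n\to Y$ and $x^n_1(0)\vee0$ converges, almost surely. The limit $Y$ is continuous and stationary. It is particle-generated by Lemma \ref{l:top}. The extra drift tends to zero. By the moment bounds above, the martingale property passes to the limit, both for the increments of $M^n(w)$ and for their products minus their brackets. So $Y$ satisfies Assumption \ref{a:SDE} in its own filtration.
\smallskip

\noindent\textbf{Step 2: Regularity.}
The poles of $Y_0$ are at most $a_0=\sup_nx^n_1(0)<\infty$. Fatou's lemma and \eqref{e:onetime} give $\bE|\Delta_0(w)|\le C|w|^{-1}\theta$. By Lemma \ref{l:as}, almost surely $\Delta_0\prec|w|^{-7/10}$. Thus $Y_0$ is $R$-regular for some finite random $R$, with $\delta=1/5$. Stationarity gives \eqref{e:past} with $s_j=-j$, so $Y$ is a solution. Let $\{x_i(t)\}$ be its line ensemble.
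\smallskip

\noindent\textbf{Step 3: Uniform convergence.}
Fix $T>0$, and choose $a>a_0\vee\max_{|t|\le T}x_1(t)$. Whenever $t_n\to t$ in $[-T,T]$, we have $Y^n_{t_n}\to Y_t$. If $x^n_1$ took the value $a$ in $[-T,T]$ for infinitely many $n$, then by Lemma \ref{l:top} some $Y_t$ with $|t|\le T$ would have a pole at $a$. This is excluded by the choice of $a$. Since $x_1^n$ is continuous and $x^n_1(0)<a$, we get $x^n_1<a$ on $[-T,T]$ for all large $n$.

Lemma \ref{l:top} now gives $x^n_i(t_n)\to x_i(t)$ for every $i$ and every sequence $t_n\to t$ in $[-T,T]$. This is uniform convergence on $[-T,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
P.~Bourgade and J.~Huang.
\newblock Loop equations characterize random matrix statistics.
\newblock arXiv:2607.07617, 2026.

\bibitem{BMP}
P.~Bourgade, K.~Mody, and M.~Pain.
\newblock Optimal local law and central limit theorem for $\beta$-ensembles.
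\newblock {\em Comm. Math. Phys.}, 390(3):1017--1079, 2022.

\bibitem{CK}
E.~Carlen and P.~Kr\'ee.
\newblock $L^p$ estimates on iterated stochastic integrals.
\newblock {\em Ann. Probab.}, 19(1):354--368, 1991.

\bibitem{CL}
E.~C\'epa and D.~L\'epingle.
\newblock Diffusing particles with electrostatic repulsion.
\newblock {\em Probab. Theory Related Fields}, 107(4):429--449, 1997.

\bibitem{CH}
I.~Corwin and A.~Hammond.
\newblock Brownian Gibbs property for Airy line ensembles.
\newblock {\em Invent. Math.}, 195(2):441--508, 2014.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, New York, 1986.

\bibitem{GS}
V.~Gorin and M.~Shkolnikov.
\newblock Stochastic Airy semigroup through tridiagonal matrices.
\newblock {\em Ann. Probab.}, 46(4):2287--2344, 2018.

\bibitem{GXZ}
V.~Gorin, J.~Xu, and L.~Zhang.
\newblock Airy$_\beta$ line ensemble and its Laplace transform.
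\newblock arXiv:2411.10829, 2024.

\bibitem{HXX}
J.~Huang, S.~Xu, and Y.~Xu.
\newblock Dynamical edge universality and the Airy$_\beta$ line ensemble.
\newblock arXiv:2611.25364, 2026.

\bibitem{HZ}
J.~Huang and L.~Zhang.
\newblock A convergence framework for Airy$_\beta$ line ensemble via pole evolution.
\newblock arXiv:2411.10586, 2024.

\bibitem{IK}
N.~Ishibashi and H.~Kawai.
\newblock String field theory of noncritical strings.
\newblock {\em Phys. Lett. B}, 314:190--196, 1993.

\bibitem{JR}
A.~Jevicki and J.~P. Rodrigues.
\newblock Loop space Hamiltonians and field theory of non-critical strings.
\newblock {\em Nuclear Phys. B}, 421:278--292, 1994.

\bibitem{La}
B.~Landon.
\newblock Edge scaling limit of Dyson Brownian motion at equilibrium for general $\beta\ge1$.
\newblock arXiv:2009.11176, 2020.

\bibitem{Ok}
A.~Okounkov.
\newblock Generating functions for intersection numbers on moduli spaces of curves.
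\newblock {\em Int. Math. Res. Not.}, 2002(18):933--957, 2002.

\bibitem{PS}
M.~Pr\"ahofer and H.~Spohn.
\newblock Scale invariance of the PNG droplet and the Airy process.
\newblock {\em J. Stat. Phys.}, 108(5--6):1071--1106, 2002.

\bibitem{RRV}
J.~A. Ram\'irez, B.~Rider, and B.~Vir\'ag.
\newblock Beta ensembles, stochastic Airy spectrum, and a diffusion.
\newblock {\em J. Amer. Math. Soc.}, 24(4):919--944, 2011.

\bibitem{Sod}
S.~Sodin.
\newblock A limit theorem at the spectral edge for corners of time-dependent Wigner matrices.
\newblock {\em Int. Math. Res. Not.}, 2015(17):7575--7607, 2015.

\bibitem{Sos}
A.~Soshnikov.
\newblock Universality at the edge of the spectrum in Wigner random matrices.
\newblock {\em Comm. Math. Phys.}, 207(3):697--733, 1999.

\bibitem{Ti}
E.~C. Titchmarsh.
\newblock {\em The Theory of Functions}.
\newblock Oxford University Press, second edition, 1939.

\bibitem{Wa}
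G.~N. Watson.
\newblock A theory of asymptotic series.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 211:279--313, 1912.

\end{thebibliography}

\end{document}
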